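\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cL{{\mathcal L}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\QQ{{\mathbb Q}}
\def\fa{{\mathfrak a}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title{On the prime factors of odd multiplicity and the small prime
factors of the Mersenne numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Q(k)$ be the largest prime that divides $k$ to an odd power. We
show that
$$
\sum_{n\ge 2}\frac{(\log n)^{\alpha}}{Q(2^n-1)}<\infty
\qquad\text{for every }\alpha<3.
$$
Ford, Luca and Shparlinski obtained the range $\alpha<1/2$ with the
largest of all prime factors in the denominator. We also show that
the largest prime factor in their series can be replaced by the
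second smallest prime factor $p\equiv1\pmod n$, for every $\alpha<1$.
The smallest one cannot be used, and on the Hardy--Littlewood
conjecture the range $\alpha<1$ is exact.
\end{abstract}

\section{Main Results}

Write $P(k)$ for the largest prime factor of an integer $k\ge2$. Ford,
Luca and Shparlinski~\cite{FLS} proved that the series
\begin{equation}
\label{eq:FLS}
\sum_{n\ge 2}\frac{(\log n)^\alpha}{P(2^n-1)}
\end{equation}
converges for $\alpha<1/2$. Later work has enlarged the numerator.
Stewart~\cite{S3} showed that
$$
P(2^n-1)>n\exp\left(\frac{\log n}{104\log\log n}\right)
$$
for all large $n$, so that~\eqref{eq:FLS} converges for every $\alpha$.
Jaswal~\cite[Corollary~1.3]{Jas} has recently shown that
$(\log n)^\alpha$ can be replaced by $n^c$ for any $c<1/2$.

We strengthen the theorem of~\cite{FLS} in the other direction, by
putting smaller prime factors of $2^n-1$ in the denominator. The
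results just quoted give no information about these primes.

For a positive integer $k$ which is not a square, let $Q(k)$ be the
largest prime that divides $k$ to an odd power. In other words, $Q(k)$
is the largest prime factor of the square-free part of $k$. Since
$2^n-1\equiv3\pmod4$, the number $Q(2^n-1)$ is defined for all $n\ge2$.

\begin{thm}
\label{thm:odd}
For every $\alpha<3$,
$$
\sum_{n\ge 2}\frac{(\log n)^{\alpha}}{Q(2^n-1)}<\infty .
$$
\end{thm}

Next, consider the set of primes
$$
\cP(n)=\{p\ :\ p\mid 2^n-1,\ \ p\equiv1\pmod n\},
$$
on which the argument of~\cite{FLS} is based. It is non-empty for every
$n\ge2$, by Bang's theorem and because $\cP(6)=\{7\}$. Let $R(n)$ be its
second smallest element, or its only element if it has just one.

\begin{thm}
\label{thm:second}
For every $\alpha<1$,
$$
\sum_{n\ge 2}\frac{(\log n)^{\alpha}}{R(n)}<\infty .
$$
\end{thm}

Both $Q(2^n-1)$ and $R(n)$ are at most $P(2^n-1)$, so each of these
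theorems contains the theorem of~\cite{FLS}. Their proofs use one deep
recent result, the zero-free half-plane for Hecke $L$-functions stated
as Lemma~\ref{lem:half}. The next theorem is independent of that
result, and it already gives Theorem~\ref{thm:odd} for $\alpha<1$.

\begin{thm}
\label{thm:most}
Fix $\varepsilon>0$ and $A>0$. Then
$$
Q(2^n-1)>n(\log n)^{2-\varepsilon}
$$
for all but $O(x/(\log x)^A)$ integers $n\in[2,x]$.
\end{thm}

Section~\ref{sec:notation} fixes the notation. In
Section~\ref{sec:motiv} we compare the theorems with earlier work and
discuss how far they are from the truth. Section~\ref{sec:tools}
contains the lemmas. Theorems~\ref{thm:most}, \ref{thm:odd}
and~\ref{thm:second} are proved, in this order, in
Sections~\ref{sec:most}--\ref{sec:second}.

\section{Notation}
\label{sec:notation}

The letters $p$, $q$, $r$ and $\ell$ stand for primes. We write
$\varphi$ for Euler's function, $\mu$ for the M\"obius function,
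$\omega(k)$ for the number of primes dividing $k$, and $\Phi_n$ for the
$n$th cyclotomic polynomial. We put $\zeta_k=\exp(2\pi i/k)$. A prime
factor $p$ of $2^n-1$ is \emph{primitive} if $2$ has order $n$ modulo
$p$. Such a prime belongs to $\cP(n)$. We set
$$
\cD(n)=\left\{d\ge1\ :\
\begin{array}{l}
dn+1\text{ is a primitive prime factor of }2^n-1\\
\text{and divides it to an odd power}
\end{array}\right\}.
$$
Throughout, $x$ is a large real number, and
$$
\cL=\log x,\qquad K=\frac{\cL}{(\log\cL)^5}.
$$
Constants implied by $O$, $\ll$, $\gg$ and $\asymp$ may depend on the
fixed parameters $\alpha$, $\varepsilon$ and $A$, and on nothing else.

\section{Motivation}
\label{sec:motiv}

The lower bounds for $P(2^n-1)$ in~\cite{FLS,Jas,MP,S2,S3} all show
that $\Phi_n(2)$ cannot be composed of small primes alone. They say
nothing about the exponents of the large primes, or about how many
small primes occur. For instance, they are compatible with
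factorizations
$$
\Phi_n(2)=(n+1)(2n+1)w^2
$$
in which $w$ has a very large prime factor. So
Theorems~\ref{thm:odd}--\ref{thm:most} do not follow from a lower
bound for $P(2^n-1)$.

The closest earlier result on $Q(2^n-1)$ that we know is due to
Granville~\cite{Gra} and is stated as Lemma~\ref{lem:Gra}. It gives
$Q(2^n-1)\ge n+1$ for $n>6$, and hence convergence in
Theorem~\ref{thm:odd} for $\alpha<-1$. Theorem~\ref{thm:most} may also
be compared with Stewart's bound $P(2^n-1)>n(\log n)^{2-o(1)}$ for
almost all $n$, see~\cite{S2}. The lack of an estimate for its
exceptional set was the starting point of~\cite{FLS}.

We use no linear forms in logarithms. Suppose that $\Phi_n(2)$ is a
square times a product of primes $dn+1$, and write $n=mr$ with
$r=P(n)$. For fixed $m$, the residue of $\Phi_n(2)$ modulo a small
prime $q$ depends on $r$ modulo $q-1$. The residue of the product
depends on $r$ modulo $q$. Their Legendre symbols therefore agree only
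about half of the time. Using many primes $q$, we save enough to sum
over all sets of at most $K$ small multipliers $d$. It then remains to
show that $\cP(n)$ seldom has more than $K$ small elements.

Several of these ideas are borrowed. Detecting squares by Legendre
symbols is the principle of Heath-Brown's square sieve~\cite{HB}, which
Luca and Shparlinski~\cite{LS} applied to exponential sequences. The
independence of the periods $q$ and $q-1$ was exploited by
Hooley~\cite{Hoo2} for the Cullen numbers. Lemma~\ref{lem:many} is a
variant of the sieve step in~\cite{FLS}. Counting the small elements of
$\cP(n)$ through Kummer fields goes back to Hooley~\cite{Hoo1}, and was
done for Mersenne numbers under the Generalized Riemann Hypothesis by
Pomerance~\cite{Pom} and by Murata and Pomerance~\cite{MP}.

Theorem~\ref{thm:second} is sharp in two respects.

\begin{description}
\item[A.] The second smallest element of $\cP(n)$ cannot be replaced by
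the smallest. For $n=p-1$ with $p$ an odd prime, the smallest element
is $p$. So that series diverges already for $\alpha=0$.

\item[B.] On the Hardy--Littlewood conjecture for the pair $4t+1$,
$8t+1$, the series in Theorem~\ref{thm:second} diverges for $\alpha=1$.
Indeed, if $4\mid n$ and both $n+1$ and $2n+1$ are prime, then both
divide $2^n-1$, because $2$ is a square modulo $2n+1$. Thus
$R(n)=2n+1$. The conjecture gives $\gg2^j/j^2$ such integers $n$ in
$(2^j,2^{j+1}]$, and they contribute $\gg1/j$.
\end{description}

By contrast, we do not believe that Theorem~\ref{thm:odd} is sharp. We
expect its series to converge for every $\alpha$, but have not proved
this. It would follow from an analogue of Lemma~\ref{lem:count} in
which several of the numbers $dn+1$ are required to divide $2^n-1$. We
also make no claim to enlarge Jaswal's range of weights for $P(2^n-1)$
itself.

\section{Main Tools}
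\label{sec:tools}

We use two classical facts about cyclotomic values (see~\cite{BV}). A
primitive prime factor of $2^n-1$ divides $2^n-1$ and $\Phi_n(2)$ to
the same power. Any other prime factor $q$ of $\Phi_n(2)$ equals
$P(n)$, and in that case $n$ is the product of a power of $q$ and the
order of $2$ modulo $q$.

The following is a theorem of Granville~\cite{Gra}.

\begin{lem}
\label{lem:Gra}
For $n>6$, some primitive prime factor divides $2^n-1$ to an odd power.
That is, $\cD(n)\ne\emptyset$.
\end{lem}

Our main lemma says that $\cD(n)$ can hardly ever consist of a few
small numbers.

\begin{lem}
\label{lem:few}
Fix $A\ge2$. The number of $n\in(x,2x]$ with
$$
\cD(n)\subseteq[1,\cL^A]\qquad\text{and}\qquad\#\cD(n)\le K
$$
is $O(x/\cL^A)$.
\end{lem}

\begin{proof}
Write $n=mr$ with $r=P(n)$, and put $y=\exp(\cL/(\log\cL)^2)$. We first
discard three sets of integers $n\le2x$, each of size $O(x/\cL^A)$.
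\begin{itemize}
\item Those with $r\le y$. By~\cite[Chapter~III.5, Theorem~1]{Ten},
their number is
$$
\ll x\exp\left(-\frac{\cL}{2\log y}\right)
=x\exp\left(-\frac{(\log\cL)^2}{2}\right).
$$
\item Those with $r>y$ and $r\mid m$. Their number is $O(x/y)$.
\item Those with $r\nmid m$ and $r\mid\Phi_n(2)$. Here $m$ is the order
of $2$ modulo $r$, so each $r\le x^{2/3}$ gives at most one $n$. If
$r>x^{2/3}$, then $m\le2x^{1/3}$, and $r$ is one of the at most $m$
prime factors of $2^m-1$. The total is $O(x^{2/3})$.
\end{itemize}
For the remaining $n$ we have $m\le2x/y$, and all prime factors of
$\Phi_n(2)$ are primitive. In particular they exceed $x$. Since
$r\nmid m$, we also have
\begin{equation}
\label{eq:cyc}
\Phi_n(2)\,\Phi_m(2)=\Phi_m(2^r).
\end{equation}

Fix $m\le2x/y$ and a set $\cD$ of integers in $[1,\cL^A]$ with
$1\le\#\cD\le K$. By Lemma~\ref{lem:Gra}, the empty set need not be
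considered. We count the primes $r$ for which $n=mr$ is one of the
remaining integers and $\cD(n)=\cD$. For each of them there is an
integer $w$ with
\begin{equation}
\label{eq:square}
\Phi_n(2)=f(r)w^2,\qquad\text{where}\quad
f(T)=\prod_{d\in\cD}(dmT+1).
\end{equation}

Put
$$
z=\cL^{A+1},\qquad
J=\left\lfloor\frac{\log y}{2\log(2z)}\right\rfloor
\asymp\frac{\cL}{(\log\cL)^3}.
$$
The interval $(z,2z]$ contains $\gg z/\log z$ primes. At most $2\cL$ of
them divide $m$. Those which divide $\Phi_m(2)$ but not $m$ are factors
of $2^m-1$ congruent to $1$ modulo $m$, so their number is at most
$\min\{m,2z/m\}\le\sqrt{2z}$. Hence we can choose distinct primes
$q_1,\ldots,q_J\in(z,2z]$ which do not divide $m\Phi_m(2)$. Let
$$
U=\prod_{i=1}^J(q_i-1),\qquad V=\prod_{i=1}^Jq_i .
$$
Each $q_i-1$ is even and less than $2z$, so its prime factors are less
than $z$. Thus $\gcd(U,V)=1$. Moreover,
\begin{equation}
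\label{eq:UV}
UV\le(2z)^{2J}\le y\le2x/m .
\end{equation}

Fix $a\in\{1,\ldots,U\}$ and suppose that $r\equiv a\pmod U$. Then
$2^r\equiv2^a\pmod{q_i}$ for each $i$. Also $q_i\nmid\Phi_n(2)$, since
$q_i<x$. By~\eqref{eq:cyc} and~\eqref{eq:square},
\begin{equation}
\label{eq:signs}
\leg{f(r)}{q_i}=\leg{\Phi_n(2)}{q_i}
=\leg{\Phi_m(2^a)\Phi_m(2)}{q_i}\ne0,\qquad i=1,\ldots,J.
\end{equation}
The last symbol does not depend on $r$.

Let $q$ be one of the $q_i$. As $q\nmid m$ and $q>\cL^A$, the
polynomial $f$ has degree $\#\cD\ge1$ and distinct roots modulo $q$.
Weil's bound (see~\cite[Chapter~11]{IK}) shows that, for either sign
$\sigma=\pm1$,
$$
\#\left\{t\bmod q\ :\ \leg{f(t)}{q}=\sigma\right\}
\le\frac12\sum_{t\bmod q}\left(1+\sigma\leg{f(t)}{q}\right)
\le\frac{q+K\sqrt q}{2}\le\frac{2q}{3},
$$
because $\sqrt q>\cL^{3/2}>3K$. So, for each $a$, the
conditions~\eqref{eq:signs} confine $r$ to at most $(2/3)^JV$ classes
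modulo $V$. Altogether $r$ lies in at most $(2/3)^JUV$ classes modulo
$UV$. By~\eqref{eq:UV}, the number of possible $r\le2x/m$ is at most
$$
\left(\frac23\right)^J\left(\frac{2x}{m}+UV\right)
\le\left(\frac23\right)^J\frac{4x}{m}.
$$

There are at most $\cL^{AK}$ choices for $\cD$. Summing over $\cD$ and
$m$, we obtain the bound
$$
\ll x\cL\exp\bigl(AK\log\cL-J\log(3/2)\bigr).
$$
Since $K\log\cL=\cL/(\log\cL)^4=o(J)$, this is $O(x/\cL^A)$.
\end{proof}

For multipliers a little below $\cL^2$, the sieve shows that $K$ primes
are rarely available at all.

\begin{lem}
\label{lem:many}
Fix $0<\varepsilon<1$ and $A>0$. Let $N(n)$ be the number of positive
integers $d\le\cL^{2-\varepsilon}$ for which $dn+1$ is prime. Then
$N(n)\le K$ for all but $O(x/\cL^A)$ integers $n\in(x,2x]$.
\end{lem}

\begin{proof}
Put $D=\cL^{2-\varepsilon}$ and $k=\lceil2A/\varepsilon\rceil$. Take
distinct positive integers $d_1,\ldots,d_k\le D$. For every prime
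$\ell>D$, the polynomial $\prod_i(d_iT+1)$ has exactly $k$ roots modulo
$\ell$. By Brun's sieve~\cite[Theorem~2.2]{HR}, the number of
$n\in(x,2x]$ for which every $d_in+1$ is prime is
$$
\ll x\prod_{D<\ell\le\sqrt x}\left(1-\frac k\ell\right)
\ll x\left(\frac{\log\cL}{\cL}\right)^k .
$$
Summing over the $d_i$ gives
$$
\sum_{x<n\le2x}\binom{N(n)}{k}\ll x\left(\frac{D\log\cL}{\cL}\right)^k .
$$
Each $n$ with $N(n)>K$ contributes $\gg K^k$ to the left side. The
number of such $n$ is therefore
$$
\ll x\left(\frac{D\log\cL}{K\cL}\right)^k
=x\left(\frac{(\log\cL)^6}{\cL^{\varepsilon}}\right)^k\ll\frac{x}{\cL^A},
$$
as required.
\end{proof}

For larger multipliers we have to use the fact that $dn+1$ divides
$2^n-1$. For this we quote the following result. A zero-free half-plane
for Dirichlet $L$-functions was obtained in~\cite{OAI1}. For the form
needed here see Liu~\cite[Part~II, Theorem~3.3]{Liu}, and
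also~\cite{OAI2}. These works are recent preprints, and we use their
result only in the proof of Lemma~\ref{lem:kummer}.

\begin{lem}
\label{lem:half}
There is an absolute constant $\delta\in(0,1/2)$ with the following
property. If $F$ is a cyclotomic field containing $\zeta_{12}$ and
$\eta$ is a Hecke character of $F$ of finite order, then $L(s,\eta)$
has no zero with $\Re s>1-\delta$.
\end{lem}

For $d\ge1$, let $F_d=\QQ(\zeta_d,2^{1/d})$ and $g_d=[F_d:\QQ]$. This
field is Galois over $\QQ$ and unramified outside $2d$. It is well known
that
\begin{equation}
\label{eq:field}
\tfrac12d\varphi(d)\le g_d\le d\varphi(d),\qquad
\log|\operatorname{disc}F_d|\ll g_d\log(2d);
\end{equation}
see~\cite[Proposition~4.1]{Wag} and~\cite[Proposition~6]{Ser},
respectively. Let $\cS_d$ be the set of odd primes which split
completely in $F_d$. These are the odd primes $p\equiv1\pmod d$ with
$2^{(p-1)/d}\equiv1\pmod p$.

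\begin{lem}
\label{lem:kummer}
Uniformly for $X\ge2$ and positive integers $a,d,h$ with
$\gcd(h,2ad)=1$,
$$
\sum_{\substack{p\in\cS_d\\ p\equiv a\ (\mathrm{mod}\ h)}}
(\log p)\,e^{-p/X}
=\frac{X}{g_d\varphi(h)}+O\left(X^{1-\delta/2}\log(2dh)\right).
$$
\end{lem}

\begin{proof}
Let $\chi$ be a Dirichlet character modulo $h$. Let $\eta$ be the
primitive Hecke character of $F_d$ which induces
$\fa\mapsto\chi(\mathrm N\fa)$. The primes dividing $h$ are unramified
in $F_d$, so $F_d\cap\QQ(\zeta_h)=\QQ$. Hence $\eta$ is trivial if and
only if $\chi$ is principal. Put $\kappa=1$ in that case and $\kappa=0$
otherwise.

The field $E=\QQ(\zeta_{12dh},2^{1/d})$ is abelian over
$\QQ(\zeta_{12dh})$. Its Dedekind zeta function is thus a product of
$L$-functions covered by Lemma~\ref{lem:half}, and has no zero with
$\Re s>1-\delta$. The field $E$ is also abelian over $F_d$. So the same
zeta function is a product of Hecke $L$-functions of $F_d$, one of
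which is $L(s,\eta)$. All the factors are holomorphic away from $s=1$,
and none vanishes at $s=1$. Therefore $L(s,\eta)\ne0$ for
$\Re s>1-\delta$.

The conductor of $\eta$ has norm at most $h^{g_d}$. For real $t$, put
$$
H(t)=g_d\log\bigl(2dh(|t|+2)\bigr).
$$
By~\eqref{eq:field} and~\cite[Lemmas~5.4 and~5.6]{LO}, the function
$L(s,\eta)$ has $O(H(t))$ non-trivial zeros $\rho$ with
$|\Im\rho-t|\le1$, and
$$
\frac{L'}{L}(s,\eta)=-\frac{\kappa}{s-1}
+\sum_{|\Im\rho-t|\le1}\frac1{s-\rho}+O(H(t))
$$
for $\Im s=t$ and $1/2\le\Re s\le2$, with absolute constants. When
$\Re s\ge1-\delta/2$, the sum over $\rho$ is $O(H(t))$. Moving the line
of integration to $\Re s=1-\delta/2$, we obtain
\begin{align*}
\sum_{\fa}\Lambda(\fa)\eta(\fa)e^{-\mathrm N\fa/X}
&=-\frac1{2\pi i}\int_{2-i\infty}^{2+i\infty}
\frac{L'}{L}(s,\eta)\Gamma(s)X^s\,ds\\
&=\kappa X+O\left(g_dX^{1-\delta/2}\log(2dh)\right).
\end{align*}
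Here $\fa$ runs over the non-zero integral ideals of $F_d$, and
$\Lambda$ is the von Mangoldt function.

We have $\sum_{\mathrm N\fa=k}\Lambda(\fa)\le g_d\Lambda(k)$ for every
$k$. So the ideals whose norm is either composite or a prime factor of
$2dh$ contribute $O(g_d(\sqrt X+\log(2dh)))$. A prime $p\nmid2dh$ is
the norm of $g_d$ ideals if $p\in\cS_d$, and of none otherwise. Hence
$$
\sum_{p\in\cS_d}\chi(p)(\log p)\,e^{-p/X}
=\frac{\kappa X}{g_d}+O\left(X^{1-\delta/2}\log(2dh)\right).
$$
The lemma follows from the orthogonality of characters.
\end{proof}

We apply this to the sets
$$
\cN_d=\{n\in(x,2x]\ :\ dn+1\in\cP(n)\}.
$$

\begin{lem}
\label{lem:count}
Uniformly for $1\le d\le\cL^4$,
\begin{equation}
\label{eq:one}
\#\cN_d\ll\frac{x}{\varphi(d)\cL}.
\end{equation}
Uniformly for $1\le c<d\le\cL^2$,
\begin{equation}
\label{eq:two}
\#\{n\in\cN_d\ :\ cn+1\text{ is prime}\}
\ll\frac{x\log\cL}{\varphi(d)\cL^2}.
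\end{equation}
\end{lem}

\begin{proof}
Take $X=dx$, so that $X/g_d\ll x/\varphi(d)$ by~\eqref{eq:field}. Give
each prime $p\in\cS_d$ the weight $(\log p)e^{-p/X}$. If $n\in\cN_d$,
then $p=dn+1$ belongs to $\cS_d$ and satisfies $x<p\le3X$. Its weight
is therefore at least $e^{-3}\cL$. Now~\eqref{eq:one} follows from
Lemma~\ref{lem:kummer} with $h=1$.

For~\eqref{eq:two}, put $Z=x^{\delta/10}$, and let $\Pi$ be the product
of the primes in $(\cL^2,Z]$. If $n\in\cN_d$ and $cn+1$ is prime, then
$$
cp+d-c=d(cn+1)
$$
is coprime to $\Pi$. Every prime factor of $\Pi$ exceeds $2$, $c$, $d$
and $d-c$. So, for $h\mid\Pi$, the condition $h\mid cp+d-c$ places $p$
in one reduced class modulo $h$, and Lemma~\ref{lem:kummer} gives the
total weight of the primes in this class. By Selberg's sieve
(see~\cite[Chapter~6]{IK}), the primes $p\in\cS_d$ with
$\gcd(cp+d-c,\Pi)=1$ have total weight
\begin{equation}
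\label{eq:selberg}
\ll\frac{X}{g_dG}
+X^{1-\delta/2}\sum_{h\le Z^2}3^{\omega(h)}\log(2dh),
\end{equation}
where
$$
G=\sum_{\substack{h\le Z\\ h\mid\Pi}}\prod_{\ell\mid h}\frac1{\ell-2}
\ge\sum_{\substack{h\le Z\\ h\mid\Pi}}\frac1{\varphi(h)}
\ge\prod_{\ell\le\cL^2}\left(1-\frac1\ell\right)
\sum_{h\le Z}\frac{\mu(h)^2}{\varphi(h)}
\gg\frac{\cL}{\log\cL}.
$$
The second term in~\eqref{eq:selberg} is $O(x^{1-\delta/5})$. Dividing
by the minimal weight $e^{-3}\cL$ gives~\eqref{eq:two}.
\end{proof}

\section{Proof of Theorem~\ref{thm:most}}
\label{sec:most}

For $D\ge1$, put
$$
\cB(D)=\{n\in(x,2x]\ :\ Q(2^n-1)\le Dn\}.
$$
Every $d\in\cD(n)$ satisfies $dn+1\le Q(2^n-1)$. Hence
\begin{equation}
\label{eq:incl}
\cD(n)\subseteq[1,D]\qquad\text{for }n\in\cB(D).
\end{equation}

We may assume that $0<\varepsilon<1$ and $A\ge2$. Let
$n\in\cB(\cL^{2-\varepsilon})$. If $\#\cD(n)\le K$, then $n$ is counted
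in Lemma~\ref{lem:few}. Otherwise $N(n)\ge\#\cD(n)>K$, and $n$ is one
of the exceptions in Lemma~\ref{lem:many}. Therefore
\begin{equation}
\label{eq:small}
\#\cB(\cL^{2-\varepsilon})\ll\frac{x}{\cL^A}.
\end{equation}
For large $x$ and $n\in(x,2x]$ we have
$(\log n)^{2-\varepsilon}\le\cL^{2-\varepsilon/2}$. The theorem follows
by applying~\eqref{eq:small} with $\varepsilon/2$ in place of
$\varepsilon$ and summing over dyadic intervals. \qed

\section{Proof of Theorem~\ref{thm:odd}}
\label{sec:odd}

We first estimate $\#\cB(\cL^4)$. By~\eqref{eq:incl} and
Lemma~\ref{lem:few}, all but $O(x/\cL^4)$ of the integers
$n\in\cB(\cL^4)$ have $\#\cD(n)>K$. Each such $n$ lies in more than $K$
of the sets $\cN_d$ with $d\le\cL^4$. Using~\eqref{eq:one} and the
estimate $\sum_{d\le D}1/\varphi(d)\ll\log D$, we find that
\begin{equation}
\label{eq:medium}
\#\cB(\cL^4)\ll\frac{x}{\cL^4}+\frac1K\sum_{d\le\cL^4}\#\cN_d
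\ll\frac{x}{\cL^4}+\frac{x\log\cL}{K\cL}
\ll\frac{x(\log\cL)^6}{\cL^2}.
\end{equation}

Given $\alpha<3$, fix $\varepsilon\in(0,1)$ with
$\alpha+\varepsilon<3$. By Lemma~\ref{lem:Gra}, we have
$Q(2^n-1)>n>x$ for all $n\in(x,2x]$. We split these $n$ according to
whether $Q(2^n-1)/n$ is at most $\cL^{2-\varepsilon}$, lies in
$(\cL^{2-\varepsilon},\cL^4]$, or exceeds $\cL^4$.
By~\eqref{eq:small} with $A=4$ and by~\eqref{eq:medium},
\begin{equation}
\label{eq:block}
\sum_{x<n\le2x}\frac1{Q(2^n-1)}
\ll\frac{\#\cB(\cL^{2-\varepsilon})}{x}
+\frac{\#\cB(\cL^4)}{x\cL^{2-\varepsilon}}+\frac1{\cL^4}
\ll\frac{(\log\cL)^6}{\cL^{4-\varepsilon}}.
\end{equation}
Taking $x=2^j$ and summing over $j$, we conclude that
$$
\sum_{n\ge2}\frac{(\log n)^\alpha}{Q(2^n-1)}
\ll1+\sum_{j\ge2}\frac{(\log j)^6}{j^{\,4-\alpha-\varepsilon}}<\infty .
$$
This proves the theorem. \qed

\medskip

If we use the trivial bound $\#\cB(\cL^4)\ll x$ instead
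of~\eqref{eq:medium}, the sum in~\eqref{eq:block} is still
$O(\cL^{-2+\varepsilon})$. Thus the range $\alpha<1$ of
Theorem~\ref{thm:odd} does not depend on Lemma~\ref{lem:half}.

\section{Proof of Theorem~\ref{thm:second}}
\label{sec:second}

For $n\in(x,2x]$, write $R(n)=dn+1$. We estimate the sum of $1/R(n)$
over these $n$ in three parts.

The integers $n$ with $d>\cL^2$ contribute $O(1/\cL^2)$.

Suppose next that $d\le\cL^2$ and that $\cP(n)$ has only one element.
Then $\cD(n)\subseteq\{d\}$. By Lemma~\ref{lem:few} with $A=2$, there
are $O(x/\cL^2)$ such $n$. Since $R(n)>x$, they also contribute
$O(1/\cL^2)$.

In the remaining case $d\le\cL^2$, we have $n\in\cN_d$, and the smallest
element of $\cP(n)$ is a prime $cn+1$ with $1\le c<d$.
By~\eqref{eq:two}, these integers contribute
$$
\ll\sum_{d\le\cL^2}\frac1{dx}\sum_{c<d}\frac{x\log\cL}{\varphi(d)\cL^2}
\le\frac{\log\cL}{\cL^2}\sum_{d\le\cL^2}\frac1{\varphi(d)}
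\ll\frac{(\log\cL)^2}{\cL^2}.
$$

Adding the three parts gives
$$
\sum_{x<n\le2x}\frac1{R(n)}\ll\frac{(\log\log x)^2}{(\log x)^2}.
$$
Hence, for $\alpha<1$,
$$
\sum_{n\ge2}\frac{(\log n)^\alpha}{R(n)}
\ll1+\sum_{j\ge2}\frac{(\log j)^2}{j^{\,2-\alpha}}<\infty,
$$
and the proof is complete. \qed

\end{document}
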